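\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,framed,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}
\newenvironment{proofClaim}{\begin{proof}\renewcommand\qedsymbol{$\blacksquare$}}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\EEXP}{\textup{2-EXPTIME}}
\newcommand{\Edge}{\textup{\textsc{IDE-Edge}}}

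\title{Computing Instantaneous Dynamic Equilibria\\ Requires Doubly Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an instantaneous dynamic equilibrium (IDE) of Vickrey's queueing model, flow always moves along routes that are shortest with respect to the current queues. Graf and Harks showed that an IDE of a single-sink network can be computed in finite time. Their upper bound is doubly exponential, and they left the complexity of the problem open. We show that doubly exponential time is necessary. Deciding whether the IDE uses a given edge is \EEXP-complete. Hardness holds on one fixed acyclic graph and for instances with a unique IDE, and it extends to approximating the time at which the last particle arrives. In particular, every algorithm needs time $2^{2^{\Omega(N)}}$ on inputs of length $N$, without any complexity assumption. The proof lets the queues at a single node simulate a Turing machine, whose speed is doubled again and again by the rest of the network.
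\end{abstract}

\section{Introduction}

The fluid queueing model of Vickrey~\cite{Vickrey} is one of the basic models of congestion over time. Each edge of a directed graph has a transit time and a capacity. Flow that arrives faster than the capacity allows waits in a queue in front of the edge. The model is simple enough for exact analysis, and it captures the fact that a routing decision made now causes congestion elsewhere later.

Two descriptions of route choice are in common use~\cite{RanBoyce}. In a \emph{dynamic equilibrium}, particles foresee all future queues. In an \emph{instantaneous dynamic equilibrium} (IDE), they see only the present ones. At every node they take the first edge of a currently shortest path to their destination, as a driver following a navigation device would. Since an IDE involves no foresight, one might expect that it can be found by simply running the system forward.

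For networks with a single sink, Graf and Harks~\cite{GH} proved that this does work in finite time. The extension algorithm of Graf, Harks and Sering~\cite{GHS}, which builds an IDE from phases with constant flow rates, stops after finitely many phases. Their bound on the number of phases is doubly exponential in the input length, and they doubted that it is tight. They also gave two lower bounds. First, an IDE can have exponentially many phases. This does not exclude a fast algorithm for any particular quantity of interest, such as the load of an edge. Second, it is NP-hard to decide whether there is an IDE with certain properties. This reduction rests on the choice between many equilibria and, as they point out, does not show that computing some IDE is hard. The complexity of the problem was left open.

\subsection{Our Contribution and Proof Techniques}

We determine this complexity. Let \Edge{} be the following problem: given a single-sink network that has a unique IDE, and an edge $e^*$, decide whether the IDE sends a positive volume into $e^*$.

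\begin{framed}
\noindent Theorem~\ref{thm:complete}: \Edge{} is \EEXP-complete. It is \EEXP-hard on one fixed acyclic graph.
\end{framed}

Because the IDE is unique, the lower bound applies to every method of computing an equilibrium, regardless of how it breaks ties or represents its output. It also holds for the rough question of when the last particle arrives (Corollary~\ref{cor:termination}). The time hierarchy theorem turns it into unconditional bounds. Here $N$ is the input length, $T$ the termination time of the IDE and $\tau_{\min}$ the smallest transit time.

\begin{framed}
\noindent Theorem~\ref{thm:lower}: On this graph, every algorithm for \Edge{} needs time $2^{2^{\Omega(N)}}$. The running time $2^{O(T/\tau_{\min})}\poly(N)$ of the extension algorithm is optimal there, up to the constant in the exponent.
\end{framed}

The main obstacle is that an IDE seems too shallow for such a result. A particle crosses at most $T/\tau_{\min}$ edges, which is only exponential in $N$. Distance labels react without delay, but in an acyclic graph they pass information in one direction only. So a loop that sends information through the network can be run only exponentially often.

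We therefore place the whole computation at \emph{one node}. The queues on its outgoing edges compete for the same inflow, and so they interact without delay. By changing the labels behind these edges, we can select two of the queues and carry out the instruction ``if the first is longer than the second, replace both by their mean''. Repeating a fixed list of such instructions simulates a Turing machine, at the price of shrinking all stored numbers in every step (Section~\ref{sec:programs}). The speed of this processor is limited only by the frequency of the labels that control it. These come from a second network, which doubles the frequency of a signal in each of exponentially many rounds and can give the signal a prescribed waveform (Section~\ref{sec:generator}). Finally, the sign of one very small number decides the route of a large amount of flow (Section~\ref{sec:complexity}).

\subsection{Related Work}

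IDE originate in transportation science; see Friesz, Luque, Tobin and Wie~\cite{FLTW} and Ran and Boyce~\cite{RanBoyce}. For Vickrey's model, Graf, Harks and Sering~\cite{GHS} proved existence and, for a single sink, finite termination. Graf and Harks bounded the termination time~\cite{GHPoA} and proved the results discussed above~\cite{GH}. The latter paper is the closest to ours, and we know of no stronger hardness result for single-sink IDE. We use its phase bound for our upper bound. Our clock is a variant of its oscillating network, and our output gadget plays the role of its indicator gadget. A recent preprint~\cite{Senge} reports bounds on the queues of single-sink IDE under permanent inflow.

For dynamic equilibria with foresight, the construction by phases is due to Koch and Skutella~\cite{KS} and Cominetti, Correa and Larr\'e~\cite{CCL}. Cominetti, Correa and Olver~\cite{CCO} gave instances with exponentially many phases. Ismaili~\cite{Ismaili} proved PSPACE-hardness for a sequential routing game with discrete players. Disser and Skutella~\cite{DS} and Fearnley and Savani~\cite{FS} showed that predicting the behavior of certain flow and pivoting algorithms is NP-hard and PSPACE-complete, respectively.

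Our simulation uses several known ideas. Turing machines were simulated by piecewise linear maps by Koiran, Cosnard and Garzon~\cite{KCG} and by Siegelmann and Sontag~\cite{SS}, whose encoding of the tape we adopt. Running such a simulation at ever smaller scales appears in the work of Asarin and Maler~\cite{AM}. Storing each value together with its negation, in order to compute with monotone operations, goes back at least to Goldschlager~\cite{Goldschlager}.

\section{Model and the Extension Algorithm}\label{sec:model}

A \emph{network} consists of a directed graph $G=(V,E)$, capacities $\nu_e\in\Q_{>0}$, transit times $\tau_e\in\Q_{>0}$ and a sink $t$ that is reachable from every node. Each node $v\ne t$ has a \emph{network inflow rate} $u_v$. This is a non-negative step function with bounded support, finitely many rational jump points and rational values. All numbers are written in binary, and $N$ is the length of the input.

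A \emph{flow} assigns to each edge an inflow rate $f_e^+\ge0$ and an outflow rate $f_e^-\ge 0$. At every node $v\neq t$, the total inflow rate of the outgoing edges equals $u_v$ plus the total outflow rate of the incoming edges. Flow that reaches $t$ leaves the network, which is initially empty. We describe the queue of $e$ by its \emph{waiting time} $w_e$, the queue length divided by $\nu_e$. This function is absolutely continuous, and almost everywhere
\begin{equation}\label{eq:queue}
w_e'=\begin{cases} f_e^+/\nu_e-1&\text{if } w_e>0,\\ \max\{f_e^+/\nu_e-1,\,0\}&\text{if } w_e=0,\end{cases}
\qquad f_e^-(\theta+\tau_e)=f_e^+(\theta)-\nu_e w_e'(\theta).
\end{equation}
The \emph{labels} are the current distances to the sink:
\[
\ell_t(\theta)=0,\qquad \ell_v(\theta)=\min_{e=vv'\in E}\bigl(\tau_e+w_e(\theta)+\ell_{v'}(\theta)\bigr).
\]
An edge is \emph{active} at time $\theta$ if it attains this minimum. We write $d_v$ for the distance from $v$ to $t$ in the empty network, so that $\ell_v\ge d_v$ at all times.

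\begin{defn}
A flow is an \emph{instantaneous dynamic equilibrium (IDE)} if, for every edge $e$ and almost every $\theta$, $f_e^+(\theta)>0$ implies that $e$ is active at time $\theta$. Its \emph{termination time} is the time at which the last flow reaches $t$.
\end{defn}

This is the model of~\cite{GH}, except that we identify flows that agree almost everywhere. For a continuous function $g$ with $g(0)=0$, let
\[
\Gamma[g](\theta)=g(\theta)-\min_{0\le\theta'\le\theta}g(\theta')
\]
be its reflection at zero. If $g\ge0$, then $\Gamma[g]=g$. The standard solution formula for~\eqref{eq:queue} reads
\begin{equation}\label{eq:reflect}
w_e(a)=0\ \text{ and }\ f_e^+(a+\theta)=\nu_e\bigl(1+g'(\theta)\bigr)\quad\Longrightarrow\quad w_e(a+\theta)=\Gamma[g](\theta).
\end{equation}

The \emph{extension algorithm} constructs an IDE phase by phase. In each phase it splits the inflow of every node at constant rates, which it finds by a water-filling procedure. The phase ends when the inflow of a node changes, a queue runs empty or the set of active edges changes. We use the following results.

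\begin{theorem}[Graf and Harks {\cite[Theorem~3.7, Propositions~3.4 and~3.8]{GH}}]\label{thm:GH}
The extension algorithm computes an IDE of a single-sink network in
\[
O\Bigl(P\bigl(2(\Delta+1)^{4^\Delta+1}\bigr)^{2L|E||V|T/\tau_{\min}^2}\Bigr)
\]
phases. Here $P$ is the number of jump points of the network inflow rates, $\Delta$ is the maximum out-degree, $T$ bounds the termination time, and $L\le 2^{\poly(N)}$ bounds the slopes of the labels. For acyclic graphs the exponent can be replaced by $|V|T/\tau_{\min}$.
\end{theorem}

Moreover, by~\cite{GHPoA}, the termination time of every single-sink IDE is polynomially bounded in the numerical data, once these are scaled to integers. Hence we can take $T\le2^{\poly(N)}$.

\begin{prop}\label{prop:upper}
An IDE of a single-sink network can be computed in time $2^{2^{\poly(N)}}$. On a fixed acyclic graph, it can be computed in time $2^{O(T/\tau_{\min})}\poly(N)$.
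\end{prop}

\begin{proof}
By Theorem~\ref{thm:GH}, it suffices to show that the numbers occurring in the first $r$ phases have $\poly(r,N)$ bits.

The water-filling procedure~\cite[Appendix~A]{GH} obtains the edge inflow rates and the label slope at a node as linear expressions in the inflow rate of that node and in label slopes computed before. It divides only by capacities and sums of capacities. Each edge outflow rate is zero, a capacity or an earlier edge inflow rate. So the rates and slopes of the first $r$ phases have a common denominator with $r\cdot\poly(N)$ bits. Their absolute values are at most $2^{\poly(N)}$.

Each queue length at a phase boundary is a sum of such rates times lengths of earlier phases. The next boundary is a jump point of a network inflow rate, an earlier boundary plus a transit time, or the current boundary plus a quotient. The numerator of this quotient is a waiting time or a difference of current path lengths, and its denominator is a difference of slopes. Thus a common denominator of all boundaries gains $r\cdot\poly(N)$ bits in phase $r$, and all numbers have $r^2\poly(N)$ bits.
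\end{proof}

\section{Computing by Averaging}\label{sec:programs}

We first describe the machine that a single node will imitate. Its state is a vector $\xi\in\R^R$, whose coordinates we call \emph{registers}.

\begin{defn}
For $i\neq j$, the \emph{instruction} $(i\to j)$ replaces both $\xi_i$ and $\xi_j$ by $(\xi_i+\xi_j)/2$ if $\xi_i>\xi_j$, and does nothing otherwise. An \emph{averaging program} is a finite sequence of instructions.
\end{defn}

Every averaging program maps $[-1,1]^R$ into itself.

Our Turing machines are deterministic and have one two-way infinite tape over $\{0,1\}$, with blank symbol $0$. The input is written in a self-delimiting code that starts at the head. The head moves in every step, the machine runs forever, and the accepting state is never left once it has been entered.

\begin{lemma}\label{lem:TM}
For every Turing machine $M$ there are a number $R$ and an averaging program $\mathcal A$ on $R$ registers with the following property. From a word $\omega$ one can compute in polynomial time a rational vector $\xi^0\in[-1,1]^R$ of length $O(|\omega|+1)$ such that, for every $n\ge0$, the first coordinate of $\mathcal A^n(\xi^0)$ is positive if $M$ accepts $\omega$ within $n$ steps, and negative otherwise.
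\end{lemma}

\begin{proof}
We encode a configuration by the vector $(o,u,(\chi_q)_q,A,B)\in[-1,1]^k$, defined as follows. We set $u=1$. The coordinate $\chi_q$ is $1$ for the current state $q$ and $0$ for all other states, and $o=2\chi_{\mathrm{accept}}-u$. If $a_1,a_2,\dots$ are the symbols to the left of the head, read from right to left, then $A=\sum_i(2a_i+1)4^{-i}$. In the same way, $B$ encodes the symbols $b_1,b_2,\dots$ from the head to the right.

Let $\mathcal F$ be the smallest class of functions on $\R^k$ that contains the coordinates and is closed under sums, negation and the positive part $f\mapsto f^+=\max\{f,0\}$. All these functions are positively homogeneous.

\begin{claim}\label{claim:Phi}
There is a map $\Phi\colon\R^k\to\R^k$ with components in $\mathcal F$ that sends the vector of each configuration to a fixed positive multiple of the vector of its successor.
\end{claim}

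\begin{proofClaim}
We may use rational linear combinations, since a final multiplication by a positive integer clears all denominators. If $a_1=0$, then $A\le1/2$, and if $a_1=1$, then $A\ge5/6$. Hence $a_1=(4A-2u)^+-(4A-3u)^+$, and $b_1$ is obtained from $B$ in the same way. For a triple $\kappa=(q,a,b)$ of a state and two symbols, put
\[
m_\kappa=(u-\chi_q)+|a_1-au|+|b_1-bu|,\qquad\text{where }|f|=f^++(-f)^+.
\]
This is $0$ if $\kappa$ describes the current state and the symbols $a_1,b_1$, and at least $1$ otherwise.

Removing a known first symbol $a$ changes $A$ into $4A-(2a+1)u$. Prepending a symbol $a$ changes it into $(A+(2a+1)u)/4$. So if $m_\kappa=0$, each of the new values of $A$, $B$ and $\chi_{q'}$ is given by a linear form $y_\kappa(u,A,B)$, and this value is non-negative. Let $C$ bound all these forms on $[0,1]^3$. Then the new value is $\sum_\kappa(y_\kappa-Cm_\kappa)^+$. The new $u$ is $u$, and the new $o$ is linear in the other new coordinates.
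\end{proofClaim}

A \emph{cell} is a pair of registers $(X^+,X^-)$ with contents $(x,-x)$. We say that the cell holds $x$. A \emph{fresh} cell is a new cell that holds $0$. We use the following operations.
\begin{itemize}
\item \emph{Levelling} $X$ into $Y$ consists of the instructions $(X^+\to Y^+)$ and $(Y^-\to X^-)$. If the cells hold $x>y$, both hold $(x+y)/2$ afterwards. Otherwise nothing changes.
\item \emph{Averaging} $X$ and $Y$ consists of levelling in both directions. Averaging with a fresh cell halves the value of $X$ and creates a copy of the halved value.
\item \emph{Clearing} $X$ consists of $(X^+\to X^-)$ and $(X^-\to X^+)$. Afterwards $X$ holds $0$.
\end{itemize}

Start with $k$ input cells that hold the coordinates of an arbitrary vector $x\in\R^k$. Say that $f\in\mathcal F$ is \emph{available} if some cell holds $2^{-e}f(x)$, where $e$ does not depend on $x$. Copying keeps a function available. If $f$ and $g$ are available, we make further functions available by working on copies:
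\begin{itemize}
\item for $-f$, we exchange the names of the two registers of a cell;
\item for $f^+$, we level the cell into a fresh cell;
\item for $f+g$, we halve until both cells have the same exponent and then average them.
\end{itemize}
In this way we make all components of $\Phi$ available in new cells. We then clear the input cells, average each of them with the cell holding the corresponding component of $\Phi$, and halve until all exponents agree. Finally we clear all other cells.

The resulting program $\mathcal A$ replaces $x$ in the input cells by $2^{-e}\Phi(x)$ and leaves $0$ in all other registers. Let $\xi^0$ be the state in which the input cells hold the initial configuration and all other registers are $0$. Let register $1$ be the register $X^+$ of the cell for $o$. By homogeneity, the input cells of $\mathcal A^n(\xi^0)$ hold a positive multiple of the configuration after $n$ steps. Since $o=\pm1$ in every configuration, the lemma follows.
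\end{proof}

\section{Generating Fast Signals}\label{sec:generator}

To run an averaging program $2^K$ times within one unit of time, we need labels that repeat a given waveform about $2^K$ times. In this section we produce them within time $O(K)$, on a graph that does not depend on $K$. We first describe a recursion that generates these signals and then build a network that carries it out.

\subsection{Waveforms}

A \emph{shape} is a continuous piecewise linear function $\varphi\colon\R\to\R$ that vanishes outside $[0,6]$ and has finitely many kinks, all of them in $\{0,1\}\cup[2,6]$. The kinks and the values there are rational. For $k\ge0$, put
\[
h_k=\frac{2^{-k}}{10},\qquad s_k=\frac{4}{10}-4h_k,\qquad
\varphi^{(k)}(\theta)=\sum_{j=0}^{2^k-1}h_k\,\varphi\Bigl(\frac{\theta-s_k}{h_k}-6j\Bigr).
\]
So $\varphi^{(k)}$ consists of $2^k$ consecutive small copies of $\varphi$, which we call \emph{periods}. They all lie in $[0,1]$, and they have the same slopes as $\varphi$. The map $\varphi\mapsto\varphi^{(k)}$ is linear.

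Two shapes are special. One is the tooth $\Lambda(y)=\max\{0,1-|y-1|\}$, and the other is
\[
\varphi_*(y)=\tfrac12\Lambda\bigl(2(y-2)\bigr)+\tfrac12\Lambda\bigl(2(y-5)\bigr).
\]
In period $j$ of $\varphi_*^{(k)}$, the two teeth start at $s_k+(6j+2)h_k$ and $s_k+(6j+5)h_k$. Since $s_{k+1}=s_k+2h_k$, these times are $s_{k+1}+6(2j)h_{k+1}$ and $s_{k+1}+6(2j+1)h_{k+1}$. Therefore
\begin{equation}\label{eq:double}
\varphi_*^{(k)}=\Lambda^{(k+1)}.
\end{equation}

A \emph{scheme} consists of \emph{slots} $0,\dots,J$, rational \emph{drifts} $\delta_j$ and rational \emph{gains} $\gamma_{ji}\in\{0\}\cup[1,\infty)$, where $\gamma_{ji}=0$ whenever $1\le j\le i$. It defines \emph{signals} $x_{k,j}\colon[0,1]\to\R_{\ge0}$ for all \emph{rounds} $k\ge0$ by $x_{0,0}=\Lambda^{(0)}$ and
\begin{equation}\label{eq:scheme}
x_{k,j}=\Gamma\Bigl[\delta_j\,\id-\sum_{i<j}\gamma_{ji}x_{k,i}\Bigr]\quad(j\ge1),
\qquad
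x_{k+1,0}=\Gamma\Bigl[\delta_0\,\id-\sum_{i}\gamma_{0i}x_{k,i}\Bigr].
\end{equation}
Here $\id(\theta)=\theta$. All gains enter with a negative sign, because a growing queue repels flow.

\begin{lemma}\label{lem:scheme}
For any shapes $\varphi_0,\dots,\varphi_R$ there are a scheme, slots $j_0,\dots,j_R$ and numbers $\beta_0,\dots,\beta_R>0$ such that, for all $k\ge0$,
\[
x_{k,0}=\Lambda^{(k)}\qquad\text{and}\qquad x_{k,j_i}=\beta_i\,\id-\varphi_i^{(k)}\quad(0\le i\le R).
\]
The slopes of all signals are bounded in absolute value by a number $S\ge|\delta_0|+1$ that does not depend on $k$.

Suppose that $R$ is fixed, the kinks of the $\varphi_i$ lie in a fixed finite set, and their values are bounded by a fixed constant. Then $J$ and the set of non-zero gains are fixed. The drifts, the gains, the $\beta_i$ and $S$ are bounded by a constant and can be computed with a constant number of arithmetic operations and comparisons.
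\end{lemma}

\begin{proof}
We construct the scheme and verify the formulas for round $k$, assuming that $x_{k,0}=\Lambda^{(k)}$. Let $F\subseteq(2,6]$ be a finite rational set that contains all kinks of $\varphi_*,\varphi_0,\dots,\varphi_R$ in $(2,6]$.

For each $\lambda\in F$, create a slot with drift $-\delta$, where $\delta=1/(\lambda-1)<1$, and with gain $1$ from slot $0$. Measure time within a period in units of $h_k$. The argument of $\Gamma$ has slope $-1-\delta$ on $[0,1]$, slope $1-\delta$ on $[1,2]$ and slope $-\delta$ on $[2,6]$. Outside the periods it has slope $-\delta$. Its reflection therefore stays at zero on $[0,1]$, rises on $[1,2]$, and is back at zero at time $2+(1-\delta)/\delta=\lambda\le6$. So the slot carries $\Lambda_\lambda^{(k)}$, where $\Lambda_\lambda$ is the shape with kinks exactly at $1$, $2$ and $\lambda$ and with $\Lambda_\lambda(2)=1-\delta$.

Let $\mathcal B=\{\Lambda\}\cup\{\Lambda_\lambda:\lambda\in F\}$. Every $\psi\in\{\varphi_*,-\varphi_0,\dots,-\varphi_R\}$ is a linear combination of the shapes in $\mathcal B$. Indeed, subtracting suitable multiples of the $\Lambda_\lambda$ removes all kinks in $F$. What remains has bounded support and kinks only in $\{0,1,2\}$, so it is a multiple of $\Lambda$. Write
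\[
\psi=\sum_{B\in\mathcal B}(a_B^+-a_B^-)B\qquad\text{with }a_B^+,a_B^-\ge1.
\]

We use two more slots for $\psi$. The first has gain $a_B^+$ from the slot carrying $B^{(k)}$, for each $B$, and a drift $\beta'$ that bounds the slopes of $\sum_B a_B^+B$. The argument of $\Gamma$ is then non-decreasing, and the slot carries $\beta'\id-\sum_Ba_B^+B^{(k)}$. The second has gain $1$ from the first, gains $a_B^-$ from the slots carrying the $B^{(k)}$, and drift $\beta'+\beta$. It carries $\Gamma[\beta\,\id+\psi^{(k)}]$.

For $\psi=-\varphi_i$, we choose $\beta=\beta_i>0$ at least as large as the slopes of $\varphi_i$. The reflection then has no effect, and the second slot is $j_i$. For $\psi=\varphi_*$, we choose $\beta=0$ and take slot $0$ of the next round as the second slot. Since $\varphi_*\ge0$, equation~\eqref{eq:double} gives $x_{k+1,0}=\Lambda^{(k+1)}$, which completes the induction.

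Each signal is a multiple of $\id$ plus $\varphi^{(k)}$ for some shape $\varphi$, and neither depends on $k$. This gives the bound $S$. If $F$ is fixed, the differences $a_B^+-a_B^-$ are fixed linear functions of the values of $\psi$ at its kinks. This gives the last statement.
\end{proof}

\subsection{Readers and Gates}

Fix a scheme from Lemma~\ref{lem:scheme} and an integer $K\ge1$. Put
\[
\Pi=3J+9,\qquad Z=(K+4)\Pi,\qquad a_{k,j}=k\Pi+3j+3.
\]
Slot $j$ of round $k$ will occupy the time interval $[a_{k,j},a_{k,j}+1]$. To keep the formulas short, we let time start at $-\Pi$. Shifting all network inflow rates by $\Pi$ restores the usual convention.

Our graphs are acyclic and use two special kinds of edges. An edge is \emph{wide} if its capacity is at least $1$ and at least the maximum network inflow rate at its tail plus the capacities of all edges entering its tail. Such capacities can be chosen in topological order, and a wide edge never has a queue. An edge is \emph{long} if its transit time is at least $Z$. No flow leaves a long edge before time $(K+3)\Pi$. Until then, a long edge lets its tail see the label of its head without disturbing it.

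Our first gadget turns the slope of a label into a flow rate. A \emph{reader} with target $v$, gain $\gamma>0$, offset $\sigma>0$ and delay $D>0$ is a node $r$ with two outgoing edges:
\begin{itemize}
\item a wide edge $rv$ with transit time $D$;
\item a \emph{shortcut} $rt$ with capacity $\gamma$ and transit time $D+d_v-\sigma$.
\end{itemize}
We will always have $d_v>\sigma$. Note that $\ell_r=d_r$ whenever the shortcut has no queue.

\begin{lemma}\label{lem:reader}
Consider an IDE and a reader $r$, and put $\zeta=\ell_v-d_v$. Let $0<\kappa\le1$. Suppose that the shortcut has no queue at time $a-1$ and that $r$ receives flow at rate $\gamma(1+\sigma)$ during $[a-1,a+\kappa]$. Suppose further that $\zeta=0$ on $[a-1,a]$ and $-1\le\zeta'\le\sigma$ on $[a,a+\kappa]$. Then the inflow rate of $rv$ is $0$ on $[a-1,a]$ and $\gamma(\sigma-\zeta')$ on $[a,a+\kappa]$. At time $a+\kappa$, the waiting time on the shortcut is at most $2\sigma$.
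\end{lemma}

\begin{proof}
Let $w$ be the waiting time on the shortcut. If $w<\sigma+\zeta$, only the shortcut is active, and $w'=\sigma$. If $w>\sigma+\zeta$, only $rv$ is active, and $w'=-1$.

On $[a-1,a)$ we are in the first case, and $w(a)=\sigma=\sigma+\zeta(a)$. On $[a,a+\kappa]$, the bounds on $\zeta'$ show that $|w-\sigma-\zeta|$ is non-increasing. Hence $w=\sigma+\zeta$ there, and this lies in $[\sigma,2\sigma]$. By~\eqref{eq:queue} the shortcut receives flow at rate $\gamma(1+\zeta')$, and the rest enters $rv$.
\end{proof}

Readers have to be switched on in every round, but the input cannot list exponentially many jump points. We therefore generate periodic inflow inside the network. The \emph{clock} has two nodes $z_0$ and $z$ and three edges:
\begin{itemize}
\item a wide edge $z_0z$ with transit time $\Pi/4$;
\item a wide edge $z_0t$ with transit time $\Pi/2+1$;
\item an edge $zt$ with capacity $1$ and transit time $1$.
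\end{itemize}
The node $z_0$ has network inflow rate $2$ on $[-3\Pi/4,K\Pi+1]$.

A \emph{gate} with target $v$, rate $\varrho$, pulse length $\kappa\in\{1,2\}$ and delay $D>0$ is a node $g$ with network inflow rate $\varrho$ on $[-1,K\Pi+1]$. It has a wide edge $gv$ with transit time $D$ and a wide edge $gz$ with transit time $D+d_v-1-(\Pi-\kappa)/2$. We will always have $d_v\ge2Z$, so $gz$ is long. No edges other than these enter the clock, and no edge enters a gate.

\begin{lemma}\label{lem:gate}
In every IDE, a gate sends no flow into $gv$ outside the intervals $[k\Pi-\kappa/2,k\Pi+\kappa/2]$ with $0\le k\le K$. If $\ell_v=d_v$ throughout such an interval, it sends all its flow into $gv$ during that interval.
\end{lemma}

\begin{proof}
The node $z_0$ sends its flow to $z$ while $w_{zt}<\Pi/4$, and directly to $t$ while $w_{zt}>\Pi/4$. So flow reaches $z$ at rate $2$ from time $-\Pi/2$ on, and $w_{zt}$ rises with slope $1$. It passes $\Pi/4$ at time $-\Pi/4$, so the arrivals at $z$ stop at time $0$. Then $w_{zt}$ falls with slope $-1$ and passes $\Pi/4$ at time $\Pi/4$. The arrivals resume at time $\Pi/2$, just as the queue runs empty, and the pattern repeats. Thus
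\[
w_{zt}(\theta)=\Pi/2-\dist(\theta,\Pi\mathbb Z)\qquad\text{for }-\Pi/2\le\theta\le K\Pi+1.
\]
Seen from $g$, the route via $z$ has current length $D+d_v+\kappa/2-\dist(\theta,\Pi\mathbb Z)$. The route via $v$ has current length $D+\ell_v(\theta)\ge D+d_v$. Comparing the two proves both statements.
\end{proof}

\subsection{The Generator}

Choose a rational $\eps>0$ and put $\sigma=\eps S$. We take $\eps$ so small that $\sigma\le1/2$ and that the rates in (G3) below are positive. The \emph{generator} consists of the clock and the following parts.
\begin{enumerate}[label=(G\arabic*)]
\item There is a node $b$ whose only outgoing edge is the \emph{bus} $bt$, with capacity $1$ and transit time $2Z$.
\item For every gain $\gamma_{ji}>0$, there is a reader with target $b$, gain $\gamma_{ji}$ and offset $\sigma$. Its delay is $3(j-i)$ if $j\ge1$ and $\Pi-3i$ if $j=0$. This reader is the target of a gate with rate $\gamma_{ji}(1+\sigma)$, pulse length $2$ and delay $3i+3$.
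\item For every slot $j$, there is a gate with target $b$, rate $1+\eps\delta_j-\sigma\sum_i\gamma_{ji}$, pulse length $1$ and delay $3j+7/2$.
\item At time $a_{0,0}+\theta$, for $0\le\theta\le1$, the node $b$ has network inflow rate
\[
\sigma\sum_i\gamma_{0i}-\eps\delta_0+\eps\,(\Lambda^{(0)})'(\theta).
\]
This rate is non-negative, because $\sum_i\gamma_{0i}\ge1$ and $S\ge|\delta_0|+1$.
\end{enumerate}

\begin{prop}\label{prop:generator}
Consider a network that contains the generator, in which every further edge incident to a node of the generator other than $t$ is a long edge entering $b$. In every IDE, for $0\le k\le K$ and $0\le j\le J$,
\[
w_{bt}=0\ \text{ on }[a_{k,j}-1,a_{k,j}],\qquad w_{bt}(a_{k,j}+\theta)=\eps\,x_{k,j}(\theta)\quad(0\le\theta\le1).
\]
Moreover, $w_{bt}=0$ on $[(K+2)\Pi-1,(K+3)\Pi]$. The flow leaving $z_0$, the gates and the readers of the generator is the same in all IDE.
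\end{prop}

\begin{proof}
Before time $(K+3)\Pi$, the rest of the network has no influence on the generator. We use induction over the rounds and, within a round, over the slots. We also show that the bus and all shortcuts are free of queues during $[k\Pi-1,k\Pi+1]$. For $k=0$ this holds because no flow has reached them yet.

Suppose it holds for $k$. By Lemma~\ref{lem:gate}, the reader for $\gamma_{ji}$ receives flow in round $k$ exactly during $[a_{k,i}-1,a_{k,i}+1]$, at rate $\gamma_{ji}(1+\sigma)$. The gate of slot $j$ delivers its rate to $b$ exactly during $[a_{k,j},a_{k,j}+1]$.

Now consider slot $j\ge1$, and suppose the statement holds for all earlier slots. Then Lemma~\ref{lem:reader} applies to the reader for $\gamma_{ji}$ with $a=a_{k,i}$, $\kappa=1$ and $\zeta(a+\theta)=\eps x_{k,i}(\theta)$. Its output reaches $b$ at time $a_{k,j}+\theta$ at rate $\gamma_{ji}(\sigma-\eps x'_{k,i}(\theta))$, for $0\le\theta\le1$. Together with the gate of slot $j$, the bus receives flow at rate
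\[
1+\eps\Bigl(\delta_j-\sum_i\gamma_{ji}\,x_{k,i}'(\theta)\Bigr).
\]
By~\eqref{eq:reflect} and~\eqref{eq:scheme}, its waiting time is $\eps x_{k,j}(\theta)$. The same computation applies to slot $0$ of a round $k\ge1$, with the signals of round $k-1$. In slot $0$ of round $0$, the inflow (G4) takes the place of the readers, and the total rate is $1+\eps(\Lambda^{(0)})'$.

No flow reaches $b$ between the slots. At time $a_{k,j}+1$, the waiting time on the bus is at most $\sigma$. On the shortcuts of the readers of this slot it is at most $2\sigma\le1$. So these queues are gone at time $a_{k,j}+2$, one time unit before the next slot starts. As $a_{k,J}+2<(k+1)\Pi-1$, the induction continues with round $k+1$.

After round $K$, only the readers for the gains $\gamma_{0i}$ still deliver flow to $b$. They do so during $[a_{K+1,0},a_{K+1,0}+1]$, and the total rate is smaller than in a regular round. So the bus has no queue from time $a_{K+1,0}+2<(K+2)\Pi-1$ until time $(K+3)\Pi$. All flow splits were determined in the course of the proof.
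\end{proof}

\section{Computational Complexity of IDE}\label{sec:complexity}

\subsection{A Node that Runs an Averaging Program}

We now attach a processor to the generator.

\begin{theorem}\label{thm:simulation}
For every Turing machine $M$ there is an acyclic graph $G_M$ with an edge $e^*$ such that the following holds. Given a word $\omega$ and an integer $K\ge1$ in binary, one can compute in polynomial time a single-sink network on $G_M$, of length $O(|\omega|+\log K+1)$, with these properties:
\begin{enumerate}[label=(\roman*)]
\item The network has a unique IDE.
\item If $M$ accepts $\omega$ within $2^{K-1}+1$ steps, the IDE sends a volume of at least $1$ into $e^*$. Otherwise it sends no flow into $e^*$.
\item All transit times are at least $1$, and the IDE terminates by time $O(K)$.
\end{enumerate}
The constants depend only on $M$.
\end{theorem}

\begin{proof}
Let $R$, $\mathcal A$ and $\xi^0$ be as in Lemma~\ref{lem:TM}. The processor is a node $m$ with one outgoing edge per register. It receives flow in short bursts, which we call \emph{pours}. Each pour adds one unit of volume and executes at most one instruction. Between pours, while no flow arrives, the labels behind the edges move to new positions.

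\medskip\noindent\emph{The schedule.}
For each instruction $(i\to j)$ of $\mathcal A$, in order, we create a pour with \emph{main register} $i$ and \emph{partner} $j$. We then append pours without a partner until every register is the main register of the same number $n\ge1$ of pours. For a pour $\mu\in\{1,\dots,nR\}$, let $n_i(\mu)$ be the number of earlier pours with main register $i$, and put
\[
\pi_i(\mu)=\begin{cases}0&\text{if $i$ is the main register of $\mu$},\\ 1&\text{if $i$ is the partner of $\mu$},\\ 4&\text{otherwise.}\end{cases}
\]
Fix disjoint closed intervals $I_1<\dots<I_{nR}$ in $(2,4)$, of positive length and with rational endpoints. For $1\le i\le R$, let $\varphi_i$ be the shape that vanishes outside $(2,6)$, takes the values
\begin{equation}\label{eq:controls}
\varphi_i=\xi_i^0-n_i(\mu)+\pi_i(\mu)\ \text{ on }I_\mu,\qquad
\varphi_i(4)=\xi_i^0-\frac n3+\begin{cases}0&\text{if } i=1,\\4&\text{if } i\ne1,\end{cases}
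\end{equation}
and is linear in between. Let $\rho_i>0$ be a constant that bounds $|\varphi_i'|$ for all $\omega$.

Let $\psi\colon[0,6]\to\R$ be the continuous function that starts at $0$, rises linearly by $1$ on each $I_\mu$, and is constant elsewhere. Put $\rho_0=nR/6$, and let $\varphi_0(y)=\psi(y)-\rho_0y$ on $[0,6]$ and $\varphi_0=0$ elsewhere. This is a shape, and $\varphi_0'\ge-\rho_0$.

We apply Lemma~\ref{lem:scheme} to $\varphi_0,\dots,\varphi_R$ and build the generator for the resulting scheme. We choose $\eps$ so small that, in addition, $\sigma_i:=\eps(\beta_i+\rho_i)\le1/2$ for all $i$. By the last part of Lemma~\ref{lem:scheme}, a value depending only on $M$ suffices.

\medskip\noindent\emph{The network.}
Put $\alpha=(K+2)\Pi$. We add nodes $m,c_1,\dots,c_R,p,p'$ and the following edges.
\begin{center}
\begin{tabular}{l|c|c}
edge&capacity&transit time\\\hline
$e_i=mc_i$ \ $(1\le i\le R)$&$1$&$Z$\\
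$\bar e_i=c_ib$ \ $(1\le i\le R)$&$1$&$Z$\\
$pm$&wide&$Z$\\
$e^*=pp'$&wide&$5Z+\frac{23}{10}+\frac{7\eps n}{60}$\\
$p't$&$1$&$1$
\end{tabular}
\end{center}
Thus $d_{c_i}=3Z$ and $d_m=4Z$. The new nodes have the following network inflow rates, and rate $0$ at all other times:
\begin{itemize}
\item $m$ has rate $4R$ on $[\alpha-1,\alpha]$;
\item $c_i$ has rate $2$ on $[\alpha-1,\alpha]$, rate $1-\eps\rho_i$ on $[\alpha,\alpha+\frac7{10}]$, and rate $2$ on $[\alpha+\frac7{10},\alpha+2]$;
\item $p$ has rate $R+1$ on $[\alpha+1,\alpha+2]$.
\end{itemize}
Finally, for each $0\le i\le R$ we add a reader $r_i$ with gain $1$, offset $\sigma_i$ and delay $\alpha-a_{K,j_i}$. Its target is $m$ if $i=0$ and $c_i$ otherwise. It has network inflow rate $1+\sigma_i$ on $[a_{K,j_i}-1,a_{K,j_i}+\frac7{10}]$.

The graph is acyclic and depends only on $M$. Every number in the network is obtained from $\xi^0$ and $K$ by a constant number of operations, which gives the bound on its length. An IDE exists by Theorem~\ref{thm:GH}. We fix any IDE and determine it.

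\begin{claim}\label{claim:export}
For $0\le\theta\le\frac7{10}$, the node $m$ receives the volume $\eps\bigl(\rho_0\theta+\varphi_0^{(K)}(\theta)\bigr)$ during $[\alpha,\alpha+\theta]$, and
\[
w_{\bar e_i}(\alpha+\theta)=1+\eps\varphi_i^{(K)}(\theta)\qquad(1\le i\le R).
\]
\end{claim}

\begin{proofClaim}
No flow reaches $m$ or any $c_i$ before time $\alpha-1$, since the wide edge of $r_i$ delivers nothing before $\alpha-1$. Until then, $\ell_v-d_v=w_{bt}$ for each of these nodes $v$. By Proposition~\ref{prop:generator} and Lemma~\ref{lem:scheme}, the reader $r_i$ therefore sees $\zeta=0$ on $[a_{K,j_i}-1,a_{K,j_i}]$, followed by
\[
\zeta(a_{K,j_i}+\theta)=\eps\bigl(\beta_i\theta-\varphi_i^{(K)}(\theta)\bigr).
\]
Here $0\le\zeta'\le\sigma_i$. By Lemma~\ref{lem:reader}, $r_i$ delivers flow to its target exactly during $[\alpha,\alpha+\frac7{10}]$, at rate $\eps\bigl(\rho_i+(\varphi_i^{(K)})'\bigr)$. This proves the statement about $m$.

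The edge $\bar e_i$ has waiting time $1$ at time $\alpha$. It then receives flow at rate $1+\eps(\varphi_i^{(K)})'$, and its queue stays positive because $|\eps\varphi_i^{(K)}|\le\eps\rho_i\le1/2$.
\end{proofClaim}

\begin{claim}\label{claim:even}
Suppose that $\ell_{c_1}=\dots=\ell_{c_R}$ throughout a time interval and that the $w_{e_i}$ are equal at its start. Suppose also that the $w_{e_i}$ are positive throughout, or that the inflow rate of $m$ exceeds $R$ throughout. Then this inflow is split evenly among $e_1,\dots,e_R$.
\end{claim}

\begin{proofClaim}
Whenever $w_{e_i}>w_{e_j}$, the edge $e_i$ is inactive, so $w_{e_i}'=-1\le w_{e_j}'$. Hence the waiting times stay equal. If the inflow rate exceeds $R$, their sum is strictly increasing, so they are positive after the start. By~\eqref{eq:queue}, equal positive waiting times imply equal inflow rates.
\end{proofClaim}

Let $H_i(\theta)$ be the volume that has entered $e_i$ by time $\theta$. By Claim~\ref{claim:even}, $H_i(\alpha)=4$. So the queues of the $e_i$ are positive throughout $[\alpha,\alpha+2]$, and there
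\begin{equation}\label{eq:register}
w_{e_i}(\theta)=H_i(\theta)-(\theta-\alpha+1).
\end{equation}
By Claim~\ref{claim:export}, the active edges out of $m$ at time $\alpha+\theta$, for $0\le\theta\le\frac7{10}$, are therefore those that minimize
\[
G_i(\theta):=H_i(\alpha+\theta)+\eps\varphi_i^{(K)}(\theta).
\]For $\theta\le s_K$, all $\varphi_i^{(K)}$ vanish. By Claim~\ref{claim:even} again, all $H_i$ have the same value $\bar H=4+\eps\rho_0s_K/R$ at time $\alpha+s_K$.

Put $\eta=\eps h_K$. From now on $m$ receives flow only during the pours. Pour $\mu$ of period $j$ is the interval of those $\theta$ with $(\theta-s_K)/h_K-6j\in I_\mu$. During it, $m$ receives the volume $\eta$, and $\eps\varphi_i^{(K)}$ is constant. We define the \emph{state} $\xi\in\R^R$ at the start of this pour by
\begin{equation}\label{eq:state}
H_i=\bar H+\eta\bigl(jn+n_i(\mu)+\xi_i-\xi_i^0\bigr).
\end{equation}
The state after a pour is defined in the same way, with that pour included in the count $n_i$. Each register is the main register of exactly $n$ pours, so the state after a pour is the state at the start of the next one, also across periods. The state at the start of the first pour is $\xi^0$.

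\begin{claim}\label{claim:pour}
Suppose that $\xi\in[-1,1]^R$ at the start of a pour. If the pour has main register $i$ and partner $i'$, it applies the instruction $(i\to i')$ to $\xi$. If it has no partner, it leaves $\xi$ unchanged. In both cases the flow during the pour is uniquely determined.
\end{claim}

\begin{proofClaim}
During the pour, each $G_l$ is continuous and non-decreasing, and it grows only while it is minimal. Let $\bar G$ be the minimum of the $G_l$ at the end of the pour. If $G_l$ has grown, it reached its final value at a time when it was minimal, so this value is $\bar G$. Hence every $G_l$ ends at the maximum of $\bar G$ and its initial value. The level $\bar G$ is determined by the total volume. The same argument applies to every initial part of the pour, which gives uniqueness.

By~\eqref{eq:controls} and~\eqref{eq:state}, the initial values are
\[
G_l=\bar H+\eta jn+\eta\bigl(\xi_l+\pi_l(\mu)\bigr).
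\]
Drop the common term and measure in units of $\eta$. Then register $i$ starts at level $\xi_i$, the partner starts at level $1+\xi_{i'}$, and all other registers start at level at least $3$. The volume to be added is $1$.

If there is no partner, or if $\xi_i\le\xi_{i'}$, the whole volume goes to register $i$ and raises it to $1+\xi_i\le2$. Since the count $n_i$ also grows by $1$, the state is unchanged.

If $\xi_i>\xi_{i'}$, consider the level $1+(\xi_i+\xi_{i'})/2$. It is at most $2$, it exceeds $1+\xi_{i'}$, and it is at least $\xi_i$ because $\xi_i-\xi_{i'}\le2$. Raising $i$ and $i'$ to this level takes exactly the volume $1$. So this is the final level of both, and their new state is $(\xi_i+\xi_{i'})/2$.
\end{proofClaim}

Instructions preserve $[-1,1]^R$, so each period applies $\mathcal A$ once. Since
\[
\tfrac7{10}=s_K+(6\cdot2^{K-1}+4)h_K,
\]
the time $\alpha+\frac7{10}$ corresponds to the point $4$ of period $2^{K-1}$. At this time all pours of the periods $0,\dots,2^{K-1}$ are complete, and the state is $\xi=\mathcal A^{2^{K-1}+1}(\xi^0)$.

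\medskip\noindent\emph{The output.}
We have
\[
\bar H+\eta n\bigl(2^{K-1}+1\bigr)=4+\Bigl(\frac{\eps n}{15}-\frac{2\eta n}{3}\Bigr)+\Bigl(\frac{\eps n}{20}+\eta n\Bigr)=4+\frac{7\eps n}{60}+\frac{\eta n}{3}.
\]
Combining this with~\eqref{eq:controls}, \eqref{eq:register}, \eqref{eq:state} and Claim~\ref{claim:export}, we find that at time $\alpha+\frac7{10}$
\[
w_{e_i}+w_{\bar e_i}=\frac{33}{10}+\frac{7\eps n}{60}+\eta\cdot\begin{cases}\xi_1&\text{if }i=1,\\ \xi_i+4&\text{if }i\ne1.\end{cases}
\]
The minimum is attained at $i=1$. During $[\alpha+\frac7{10},\alpha+2]$ these sums stay constant, because $w_{e_i}$ falls and $w_{\bar e_i}$ rises, both at rate $1$. The bus and the edge $p't$ have no queue during this time. So the two routes out of $p$ have the current lengths
\[
5Z+\frac{33}{10}+\frac{7\eps n}{60}+\eta\xi_1\quad\text{via }m,
\qquad
5Z+\frac{33}{10}+\frac{7\eps n}{60}\quad\text{via }e^*.
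\]
All $R+1$ units of flow at $p$ enter $e^*$ if $\xi_1>0$, and none do if $\xi_1<0$. By Lemma~\ref{lem:TM}, this proves (ii).

For (i), note that we have determined all flow splits up to time $\alpha+2$. After this time, the only node with more than one outgoing edge that can receive flow is $m$. This happens if $\xi_1<0$, at rate $R+1$ during $[\alpha+1+Z,\alpha+2+Z]$. By then the queues on the $e_i$ and $\bar e_i$ have run empty. No new queue forms on $\bar e_i$, since it is now fed only by $e_i$, which has the same capacity. So Claim~\ref{claim:even} applies, and the IDE is unique.

For (iii), all transit times and capacities are at least $1$ by construction. All transit times and jump points are $O(K)$, and all network inflow rates are $O(1)$. So the total volume is $O(K)$. As the graph is acyclic, every waiting time is $O(K)$ as well, and every path has $O(1)$ edges.
\end{proof}

\subsection{Completeness and Lower Bounds}

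Fix a universal Turing machine $M$ with polynomial overhead. This means that every multitape machine $M'$ has a code word $\langle M'\rangle$ such that $M$ accepts $\langle M'\rangle\omega$ if and only if $M'$ accepts $\omega$, and it does so within a number of steps polynomial in $|\omega|$ and the running time of $M'$. Let $G=G_M$.

Suppose that $M'$ decides a language in time $2^{\kappa(n)}$ on words of length $n$, where $\kappa(n)\ge n$ is computable in time polynomial in $n$. We apply Theorem~\ref{thm:simulation} to $\langle M'\rangle\omega$ with $K=C\kappa(n)$, where $C$ is a sufficiently large constant. This is a polynomial-time reduction from the language to \Edge{} on $G$, and the instances satisfy
\begin{equation}\label{eq:reduction}
N=O(n+\log\kappa(n)),\qquad T/\tau_{\min}=O(\kappa(n)).
\end{equation}

\begin{theorem}\label{thm:complete}
\Edge{} is \EEXP-complete, and it is \EEXP-hard on the fixed acyclic graph $G$. If an upper bound on $T/\tau_{\min}$ is given in unary, then \Edge{} on $G$ is \textup{EXPTIME}-complete.
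\end{theorem}

\begin{proof}
Both upper bounds follow from Proposition~\ref{prop:upper}. For hardness, take $\kappa(n)=2^{n^c}$ and $\kappa(n)=n^c$, respectively, for a suitable integer $c$.
\end{proof}

The promise of uniqueness can be dropped by asking about the IDE that the extension algorithm produces. The same proof shows that this problem is \EEXP-complete.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that no deterministic Turing machine solves \Edge{} on $G$ in time $O\bigl(2^{2^{cN}}\bigr)$, and none solves it in time $2^{cT/\tau_{\min}}\poly(N)$.
\end{theorem}

\begin{proof}
By the time hierarchy theorem~\cite{HS}, there is a language that is decidable in time $2^{2^{n+2}}$ but not in time $O(2^{2^n})$. For it, \eqref{eq:reduction} gives $N=O(n)$. If $c$ is small enough, a machine with the first running time would decide this language in time $O(2^{2^n})$.

Likewise, there is a language that is decidable in time $2^{3n}$ but not in time $O(2^n)$. For it, \eqref{eq:reduction} gives $N=O(n)$ and $T/\tau_{\min}=O(n)$. If $c$ is small enough, a machine with the second running time would decide this language in time $O(2^n)$.
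\end{proof}

The two cases of Theorem~\ref{thm:simulation} differ by a large amount of flow, so the lower bound also holds for approximating the equilibrium.

\begin{cor}\label{cor:termination}
The following tasks are \EEXP-hard, even on $G$ and for networks with a unique IDE:
\begin{enumerate}[label=(\roman*)]
\item computing the total volume that enters a given edge, up to an additive error of $1/3$;
\item computing the termination time up to a factor $\varrho\geq 1$, where $\varrho$ is given in binary.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate from Theorem~\ref{thm:simulation}(ii). For (ii), let $T_0=O(K)$ be the bound from Theorem~\ref{thm:simulation}(iii), and lower the capacity of $p't$ to $1/(2\varrho^2T_0)$. No flow reaches $p'$ before $p$ has made its choice, so no flow split changes. If $e^*$ is unused, the IDE still terminates by time $T_0$. Otherwise at least one unit of flow has to pass $p't$, which takes time at least $2\varrho^2T_0$.
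\end{proof}

\begin{remark}
Graf and Harks~\cite[Theorem~4.9]{GH} proved that it is NP-hard to decide whether some IDE uses a given edge, whether some IDE avoids it, and whether some IDE terminates before a given time. Since our instances have a unique IDE and \EEXP{} is closed under complement, all three problems are \EEXP-hard. They also showed that any single-sink network can be embedded into one with a single source and a constant inflow rate, in a way that preserves acyclicity and gives a bijection between the IDE~\cite[Lemma~4.8]{GH}. So \Edge{} remains \EEXP-hard for acyclic networks of that kind.
\end{remark}

\section{Conclusions and Open Questions}

We have shown that computing a single-sink IDE takes doubly exponential time in the worst case, even if the graph is fixed and acyclic, the equilibrium is unique, and only a rough estimate of one quantity is required. The extension algorithm is therefore optimal in this sense. The absence of foresight makes an IDE easy to extend by one phase, but it does not make the outcome easy to predict.

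Our construction relies on exact comparisons. The two routes out of $p$ differ in length by $\eta|\xi_1|$, which is extremely small. Our results thus concern approximations \emph{of the exact equilibrium}. They do not apply to flows in which particles merely choose nearly shortest routes, and it would be interesting to know what can be predicted about all such flows at once.

The graph $G$ is fixed but large, and all sequential computation takes place at its only node of out-degree greater than two. This raises the question of whether the problem becomes easier for out-degree two, or for series-parallel graphs. Finally, our upper bound is for computing one IDE. We do not know a matching upper bound for deciding whether \emph{some} IDE of a given network uses a given edge.

\begin{thebibliography}{99}

\bibitem{AM} E.~Asarin and O.~Maler. Achilles and the Tortoise climbing up the arithmetical hierarchy. \emph{Journal of Computer and System Sciences} 57, 1998.

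\bibitem{CCL} R.~Cominetti, J.~Correa and O.~Larr\'e. Dynamic equilibria in fluid queueing networks. \emph{Operations Research} 63, 2015.

\bibitem{CCO} R.~Cominetti, J.~Correa and N.~Olver. Long-term behavior of dynamic equilibria in fluid queuing networks. \emph{Operations Research} 70, 2022.

\bibitem{DS} Y.~Disser and M.~Skutella. The simplex algorithm is NP-mighty. \emph{ACM Transactions on Algorithms} 15, 2019.

\bibitem{FS} J.~Fearnley and R.~Savani. The complexity of the simplex method. In \emph{Proceedings of STOC}, 2015.

\bibitem{FLTW} T.~L. Friesz, J.~Luque, R.~L. Tobin and B.-W. Wie. Dynamic network traffic assignment considered as a continuous time optimal control problem. \emph{Operations Research} 37, 1989.

\bibitem{Goldschlager} L.~M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. \emph{SIGACT News} 9, 1977.

\bibitem{GH} L.~Graf and T.~Harks. A finite time combinatorial algorithm for instantaneous dynamic equilibrium flows. \emph{Mathematical Programming} 197, 2023. Statement numbers refer to arXiv:2007.07808.

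\bibitem{GHPoA} L.~Graf and T.~Harks. The price of anarchy for instantaneous dynamic equilibria. \emph{Mathematics of Operations Research} 48, 2023. arXiv:2007.07794.

\bibitem{GHS} L.~Graf, T.~Harks and L.~Sering. Dynamic flows with adaptive route choice. \emph{Mathematical Programming} 183, 2020.

\bibitem{HS} J.~Hartmanis and R.~E. Stearns. On the computational complexity of algorithms. \emph{Transactions of the American Mathematical Society} 117, 1965.

\bibitem{Ismaili} A.~Ismaili. The complexity of sequential routing games. Preprint, 2018.

\bibitem{KS} R.~Koch and M.~Skutella. Nash equilibria and the price of anarchy for flows over time. \emph{Theory of Computing Systems} 49, 2011.

\bibitem{KCG} P.~Koiran, M.~Cosnard and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theoretical Computer Science} 132, 1994.

\bibitem{RanBoyce} B.~Ran and D.~Boyce. \emph{Modeling Dynamic Transportation Networks}. Springer, 1996.

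\bibitem{Senge} S.~Senge. LAIF: Autoresearch for the rest of us. A framework for open computational problems, with its results of October and November 2026. arXiv:2612.01141, 2026.

\bibitem{SS} H.~T. Siegelmann and E.~D. Sontag. On the computational power of neural nets. \emph{Journal of Computer and System Sciences} 50, 1995.

\bibitem{Vickrey} W.~S. Vickrey. Congestion theory and transport investment. \emph{American Economic Review} 59, 1969.

\end{thebibliography}

\end{document}
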